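# Beating one half in online matching with independent nonparametric demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aouad and Ma gave a 1/2-competitive algorithm for edge-weighted online matching when the demands of the query types are independent and arbitrarily distributed. They asked whether random arrival order allows a better ratio, and whether their theorem extends to network revenue management. We answer both questions.

Under random order, a single signal at halftime raises the ratio to $1-\sqrt2/3>0.5285$. In large markets the same ratio is approached without any signal. With neither assumption, 1/2 is optimal. For products that use up to $L$ resources, we obtain ratio $1/(4L-2)$ under adversarial order. This recovers their ratio at $L=1$ and has the best dependence on $L$ that polynomial time allows, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

## 1. Model and results

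In the **Indep** model of Aouad and Ma [1], resource $i\in[n]$ has $k_i$ units, and type $j\in[m]$ generates $D_j$ queries. The $D_j$ are independent, with arbitrary known distributions.

Queries arrive one at a time, and the algorithm is not told how many remain. It must immediately reject each query or match it to an unused unit. Matching type $j$ to resource $i$ earns $r_{ij}\ge0$.

Write ALG for the algorithm's expected reward and OFF for the expected value of the best matching in hindsight. An algorithm is $c$-competitive if $\mathrm{ALG}\ge c\cdot\mathrm{OFF}$. For running times, distributions are given as tables of rational probabilities, and demands and inventories are written in unary.

For matching we split resources into single units, so that $k_i=1$. The *truncated LP* of [1] is

$$
\mathrm{LP}=\max\Big\{\sum_{i,j}r_{ij}x_{ij}\;:\;x\ge0,\quad \sum_jx_{ij}\le1\ \ \forall i,\quad \sum_{i\in S}x_{ij}\le \mathbb E\min(D_j,|S|)\ \ \forall j,S\Big\}.
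$$

The marginals of the hindsight optimum are feasible, so $\mathrm{OFF}\le\mathrm{LP}$. The constraints can be separated by sorting.

### Previous results

The main theorem of [1] gives $\mathrm{ALG}\ge\mathrm{LP}/2$ under adversarial order, where 1/2 is tight. To our knowledge, 1/2 is also the best known ratio for Indep under uniformly random order, with or without observable arrival times. Improving it under random order is the closing open problem of [1].

When the arriving queries have independent types, random order allows ratio $1-1/e$ [2] and slightly more [3]. Those results do not cover Indep, where the queries of one type can be strongly positively correlated. Without a prior, ratio $1/e$ is achievable when the sequence length is known [4].

For network revenue management with at most $L$ resources per product, ratio $1/(L+1)$ is known for independent arrivals [5]. For certain dependent demand processes, Jiang [6] obtains $1/(L+1)$, and Li, Rusmevichientong and Topaloglu [7] obtain at least $1/(4L)$. Both compare with the best *online* policy rather than with OFF. The extension of Indep to this setting is also left open in [1].

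### New results

In a **two-period instance**, type $j$ has $N_{j1}$ queries in period 1 and $N_{j2}$ in period 2, with $D_j=N_{j1}+N_{j2}$. The pairs have known laws and are independent across types. Each pair is exchangeable, meaning that $(N_{j1},N_{j2})$ and $(N_{j2},N_{j1})$ have the same law. The algorithm is told when period 2 begins. Within each period, the order is chosen by an adversary who sees all demands and all of the algorithm's coins.

**Theorem 1.** Every two-period instance has an online algorithm with
$$\mathrm{ALG}\ge(1-\sqrt2/3)\,\mathrm{LP}.$$
In particular, this holds for Indep under random order in either of the following cases:

- Queries have i.i.d. uniform arrival times in $[0,1]$, and the algorithm is told when time 1/2 passes.
- The total number of queries is announced at the start.

The next theorem concerns the random-order model exactly as defined in [1], with no additional information.

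**Theorem 2.** Consider Indep under uniformly random order.

**(a)** If $D_j\le\Delta$ for all $j$, and $\mu=\sum_j\mathbb E D_j>0$, then some online algorithm has
$$\mathrm{ALG}\ge\big(1-\sqrt2/3-18\Delta\mu^{-1/3}\big)\,\mathrm{LP}.$$

**(b)** Over all instances, no ratio above 1/2 is possible. This holds even with two types and one resource of any prescribed inventory.

The algorithms of Theorems 1 and 2(a) run in polynomial time if $1-\sqrt2/3$ is replaced by any smaller constant, such as 0.5285.

In **network revenue management**, a query may be given one product $\rho$ from a given list. The product consumes one unit of each resource in a nonempty set $A_\rho$ with $|A_\rho|\le L$. Giving it to type $j$ earns $r_{j\rho}\ge0$. Matching is the case $L=1$.

**Theorem 3.** Network revenue management with Indep demands has a polynomial-time $1/(4L-2)$-competitive algorithm. The order may be chosen by an adversary who sees all demands and coins.

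The order $1/L$ is optimal for polynomial-time algorithms. A single type with deterministic demand encodes $L$-set packing, which is hard to approximate within a factor $\Omega(L)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$ [8].

The main new tool is Lemma 5. The lossless rounding of [1] controls *whether* a resource receives a query of a given type. Lemma 5 also controls *in which period* this happens.

## 2. A decomposition lemma

We use the following standard argument of Carr and Vempala [9].

**Lemma 4.** Let $Y$ be a finite set of vectors and let $z$ be a vector. Suppose that for each $w\ge0$, some $y\in Y$ has $w\cdot y\ge w\cdot z$. Then a convex combination of $Y$ dominates $z$ coordinatewise.

If all these vectors are rational of polynomial size, and such a $y$ can be found in polynomial time, then so can the combination.

*Proof.* By hypothesis, the system
$$w\ge0,\qquad w\cdot(z-y)\ge1\quad(y\in Y)$$
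is infeasible. Farkas' lemma gives the combination.

The procedure that finds $y$ is a separation oracle for this system. The ellipsoid method therefore produces an infeasible subsystem of polynomial size. Linear programming over the corresponding vectors then finds the combination. ∎

## 3. Rounding over two periods

Fix one type, with exchangeable counts $(N_1,N_2)$. Put
$$D=N_1+N_2,\qquad \psi(k)=\mathbb E\min(D,k),\qquad x(S)=\sum_{i\in S}x_i.$$

A *routing policy* works as follows.

- In period 1, it sends the $\ell$-th query to a resource prescribed for $\ell$, or drops it. The prescribed resources are distinct.
- In period 2, it sends each query to the first resource, in a prescribed order, that has not yet received a query from this policy. If there is none, it drops the query.

Thus each resource receives at most one query of the type.

**Lemma 5.** Suppose $x\ge0$ and $x(S)\le\psi(|S|)$ for all $S\subseteq[n]$. There is a distribution over routing policies under which each resource $i$ receives

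- a period-1 query with probability at least $x_i/2$, and
- a period-2 query with probability at least $(\sqrt2-1)x_i$.

If $\sqrt2-1$ is replaced by a smaller rational, the distribution can be computed in polynomial time.

*Proof.* Discard resources with $x_i=0$. By Lemma 4, it suffices to meet the guarantees in weighted sum, for arbitrary nonnegative weights on the pairs (resource, period).

Fix such weights, and number the resources by nonincreasing period-2 weight. We use this order in period 2. We will construct a random policy such that

$$\Pr[i\text{ receives a period-1 query}]=x_i/2\qquad(i\in[n]),\tag{1}$$

$$\mathbb E[\text{number of period-2 queries sent to }[k]]\ge(\sqrt2-1)\psi(k)\qquad(k\in[n]).\tag{2}$$

Since $\psi(k)\ge x([k])$, summation by parts shows that the random policy meets the weighted guarantee. Hence one of its realizations does too.

**Step 1: allocating positions.** Write $|A|$ for Lebesgue measure. Let $\nu$ be the measure on $[0,\infty)$ with density $\Pr[N_1>t]$, so that $\nu(A)=\mathbb E|A\cap[0,N_1)|$. For integers $k\ge0$,

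$$2\nu([0,k))=\mathbb E[\min(N_1,k)+\min(N_2,k)]\ge\psi(k).\tag{3}$$

Let $J_n$ be the shortest interval $[0,t)$ with $2\nu(J_n)=x([n])$. By (3), it exists and lies in $[0,n)$.

For $k=n,\dots,1$, we choose $I_k\subseteq J_k$ with $|I_k|\le1$ and $2\nu(I_k)=x_k$, and set $J_{k-1}=J_k\setminus I_k$. All these sets will be finite unions of intervals of the form $[\cdot,\cdot)$. We maintain the following property, which is trivial for $J_n$.

> **(H)** For every $y\in J_k$, there is $T\subseteq\{k+1,\dots,n\}$ such that $[0,y)\setminus J_k=\bigcup_{i\in T}I_i$ and $|I_i|=1$ for all $i\in T$.

Given $J_k$, let $C_k(t)=|J_k\cap[0,t)|$. This function maps $J_k$ onto $[0,|J_k|)$ bijectively, preserving order and length. Define the sliding window
$$W(u)=\{t\in J_k:u\le C_k(t)<u+1\},\qquad 0\le u\le|J_k|.$$

We claim that $2\nu(W(0))\ge x_k$. If $|J_k|\le1$, then $2\nu(W(0))=x([k])\ge x_k$. Otherwise, take $y\in J_k$ with $C_k(y)=1$, and take $T$ from (H). Then $y=1+|T|$. By (3) and the constraint for $T\cup\{k\}$,
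$$2\nu(W(0))=2\nu([0,1+|T|))-x(T)\ge\psi(1+|T|)-x(T)\ge x_k.$$

The function $\nu(W(u))$ is continuous and vanishes at $u=|J_k|$. Take the smallest $u$ with $2\nu(W(u))=x_k$, and put $I_k=W(u)$.

Each $y\in J_{k-1}$ lies either below all of $I_k$ or above all of it. In the latter case, $u+1\le C_k(y)<|J_k|$, so $|I_k|=1$. Thus (H) is preserved.

The density of $\nu$ is positive on $J_n$, and $\nu(J_0)=0$. Hence $J_0$ is empty, and
$$J_k=I_1\cup\dots\cup I_k,\qquad |J_k|\le k.$$

**Step 2: the policy.** Draw $\xi$ uniformly from $[0,1)$. Send the $\ell$-th query of period 1 to $i$ if $\ell-1+\xi\in I_i$, and drop it if there is no such $i$. This query exists exactly when $\ell-1+\xi<N_1$.

By (H), $t-C_k(t)$ is an integer for every $t\in J_k$. So $C_k$ preserves membership in $\xi+\mathbb Z$ on $J_k$. This has two consequences.

First, $C_k(I_k)$ lies in a half-open interval of length 1. Therefore $I_k$ contains at most one point of $\xi+\mathbb Z$, and the policy is valid. Resource $k$ receives a period-1 query with probability $\mathbb E|I_k\cap[0,N_1)|=x_k/2$. This proves (1).

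Second, the number $U_k$ of resources in $[k]$ used in period 1 equals the number of points of $\xi+\mathbb Z$ in $[0,C_k(N_1))$. Given $(N_1,N_2)$, it is the floor or the ceiling of $C_k(N_1)$, with mean $C_k(N_1)$.

Period 2 sends $\min(N_2,k-U_k)$ queries to $[k]$. This expression is affine in $U_k$ between consecutive integers. The left side of (2) therefore equals
$$\chi=\mathbb E\min\big(N_2,\;k-C_k(N_1)\big).$$

**Step 3: symmetrization.** Fix $k$ and write
$$C=C_k,\qquad \bar D=\min(D,k),\qquad Z=C(N_1)+C(N_2),\qquad \delta=Z-\bar D.$$

Expand the following sum as a minimum of four terms, and use $C(t)\le t$:
$$\min(N_2,k-C(N_1))+\min(N_1,k-C(N_2))\ge\min(D,\,k,\,2k-Z)\ge\bar D-\delta^+.$$

By exchangeability, both terms on the left have mean $\chi$. Thus

$$2\chi\ge\psi(k)-\mathbb E\delta^+.\tag{4}$$

Let $M=\max(N_1,N_2)$. We next show that

$$\mathbb E\big[\delta\,\mathbf 1\{M>y\}\big]\le0\qquad\text{for every }y\in J_k.\tag{5}$$

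Put $Z_i=|I_i\cap[0,N_1)|+|I_i\cap[0,N_2)|$. Then $\mathbb EZ_i=x_i$ and $Z=\sum_{i\le k}Z_i$. Given $y\in J_k$, take $T$ from (H) and define
$$S=[k]\cup T,\qquad \delta_S=\sum_{i\in S}Z_i-\min(D,|S|).$$

The constraint for $S$ says that $\mathbb E\delta_S\le0$. There are two cases.

- If $M\le y$, then $\sum_{i\in S}Z_i=D$, because the sets $I_i$ with $i\in S$ cover $[0,y)$. So $\delta_S\ge0$.
- If $M>y$, then $Z_i\ge1$ for each $i\in T$. Also $\min(D,|S|)\le\bar D+|T|$. So $\delta_S\ge\delta$.

Therefore $\delta\,\mathbf 1\{M>y\}\le\delta_S$ always, which proves (5).

**Step 4: bounding $\mathbb E\delta^+$.** Define
$$\lambda(t)=\begin{cases}2-k/C(t)&\text{if }C(t)>k/2,\\0&\text{otherwise.}\end{cases}$$

This function is Lipschitz and nondecreasing, with $\lambda(0)=0$. Its derivative vanishes almost everywhere outside $J_k$. By Fubini and (5),

$$\mathbb E[\lambda(M)\delta]=\int_{J_k}\lambda'(y)\,\mathbb E[\delta\,\mathbf 1\{M>y\}]\,dy\le0.\tag{6}$$

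Let $\gamma=3-2\sqrt2$. We claim the pointwise bound

$$\delta^+\le\gamma\bar D+\lambda(M)\delta.\tag{7}$$

Put $v=C(M)/k\in[0,1]$, so that $vk\le Z\le2vk$. Since $Z\le D$, we can have $\delta>0$ only if $\bar D=k$, and then $\delta\le(2v-1)\bar D$. Also, $-\delta\le\bar D-vk\le(1-v)\bar D$.

If $v\le1/2$, then $\delta\le0$ and $\lambda(M)=0$, so (7) holds. If $v>1/2$, then $\lambda(M)=(2v-1)/v$ and $1-\lambda(M)=(1-v)/v$. For either sign of $\delta$, the bounds above give
$$\delta^+-\lambda(M)\delta\le\frac{(2v-1)(1-v)}{v}\,\bar D=\Big(3-2v-\frac1v\Big)\bar D\le\gamma\bar D.$$
This proves (7).

By (6) and (7), $\mathbb E\delta^+\le\gamma\psi(k)$. Now (4) gives
$$\chi\ge\tfrac12(1-\gamma)\psi(k)=(\sqrt2-1)\psi(k),$$
which is (2).

**Running time.** Let $Q$ be a common denominator of the numbers $x_i/2$ and $\Pr[N_1\ge\ell]$. Each step of the construction adds at most two interval endpoints. The function $\nu(W(u))$ has $O(n)$ linear pieces, with slopes in $Q^{-1}\mathbb Z\cap[-1,1]$. Each step therefore multiplies the common denominator of the endpoints by at most $Q$, and all numbers have polynomial size.

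As $\xi$ varies, only $O(n)$ policies occur. Evaluating them all gives the oracle required by Lemma 4. ∎

**Remark.** Given the constant 1/2, the constant $\sqrt2-1$ in Lemma 5 is optimal. Let $(N_1,N_2)=(1,1)$ with probability $\sqrt2-1$, and let $(1,0)$ and $(0,1)$ share the remaining probability equally. Take $n=1$ and $x_1=1$.

A period-1 query exists with probability $1/\sqrt2$, so it must be routed with conditional probability at least $1/\sqrt2$. The period-2 probability is then at most $1/\sqrt2-(\sqrt2-1)/\sqrt2=\sqrt2-1$.

## 4. Proof of Theorem 1

Let $a=1/2$ and $b=\sqrt2-1$. For polynomial running time, take a slightly smaller rational $b$.

Solve the truncated LP. For each type independently, draw a routing policy from Lemma 5. Call a routed query a *proposal*. The policies run without regard to whether their proposals are accepted. The proposals of a type, and their periods, thus depend only on that type's counts and coins.

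Each resource uses a decreasing price. We analyze it by the usual split into revenue and surplus, as in [2].

Fix resource $i$ and write $x_j=x_{ij}$, $r_j=r_{ij}$ and $R=\sum_jr_jx_j$. Set
$$p_1=R\Big(1-\frac1{(1+a)(1+b)}\Big),\qquad p_2=R\Big(1-\frac1{1+b}\Big).$$
These prices satisfy $a(R-p_1)=p_1-p_2$ and $b(R-p_2)=p_2$.

A proposal of type $j$ in period $s$ is *eligible* if $r_j\ge p_s$. The resource accepts its first eligible proposal. We count $p_s$ as revenue and $r_j-p_s$ as surplus.

Let $\sigma_s$ be the probability that no eligible proposal reaches $i$ by the end of period $s$. The expected revenue is
$$p_1(1-\sigma_1)+p_2(\sigma_1-\sigma_2).$$

Type $j$ proposes to $i$ at most once. An eligible period-$s$ proposal of type $j$ is therefore accepted whenever no other type makes an eligible proposal to $i$ by the end of period $s$. That event is independent of type $j$'s proposals and has probability at least $\sigma_s$.

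Since $\sum_jx_j\le1$, we have $\sum_jx_j(r_j-p_s)^+\ge R-p_s$. The expected surplus is thus at least
$$\sigma_1a(R-p_1)+\sigma_2b(R-p_2)=\sigma_1(p_1-p_2)+\sigma_2p_2.$$

Revenue and surplus sum to at least $p_1=(1-\sqrt2/3)R$. Summing over resources proves the bound.

It remains to check the two random-order cases. With uniform arrival times, each query falls in each half independently with probability 1/2. This gives a two-period instance.

If instead the total number $N$ of queries is announced, draw $B\sim\mathrm{Bin}(N,1/2)$ and let period 1 consist of the first $B$ queries. These form a uniformly random subset of all queries, so the split has the same law as before. ∎

## 5. Proof of Theorem 2

### Part (a): large markets

Use the algorithm of Theorem 1 for the fair binomial split, with two changes.

First, cancel proposals at random so that their probabilities are exactly $ax_{ij}$ and $bx_{ij}$. The cancellation coins, one for each resource, type and period, are drawn in advance. Routing continues as if cancelled proposals had been made. The proof of Theorem 1 is unaffected, and type $j$ now proposes to $i$ with probability at most $x_{ij}$.

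Second, start period 2 after $\lfloor\mu/2\rfloor$ arrivals.

For the analysis, generate the random order from hidden i.i.d. uniform times. We compare the actual run with an *ideal run* that uses the same coins but switches periods at time 1/2.

Put $\eta=\mu^{-1/3}$ and $\varepsilon=\Delta\eta$. We may assume $\varepsilon\le1/18$, since otherwise the claim is trivial. As $\Delta\ge1$, this gives $\eta<1/2$ and $\eta\mu\ge2\Delta$. Call $[1/2-\eta,\,1/2+\eta]$ the *band*.

Let $\mathcal G$ be the event that at most $\mu/2$ queries precede the band and at least $\mu/2$ arrive by its end. On $\mathcal G$, each query outside the band has the same period in both runs.

Condition on the demand, times and coins of any one type. The number of arrivals by time $t$ then has mean within $\Delta$ of $t\mu$. Its variance is at most $\sum_j\mathbb ED_j^2\le\Delta\mu$. By Chebyshev's inequality, the conditional probability that $\mathcal G$ fails is at most

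$$2\cdot\frac{\Delta\mu}{(\eta\mu/2)^2}=8\varepsilon.\tag{8}$$

Fix resource $i$, and let $G_j$ be the number of type-$j$ queries in the band. Call $j$ *unstable* if $G_j\ge1$ and some assignment of these queries to periods makes $j$ propose to $i$, with its other queries in their ideal periods.

In the ideal run, the $2^{G_j}$ assignments are equally likely. Hence
$$\Pr[j\text{ is unstable}]\le\mathbb E\big[2^{G_j}\,\mathbf 1\{G_j\ge1\}\,\mathbf 1\{j\text{ proposes to }i\text{ in the ideal run}\}\big].$$

Given $D_j$, the count $G_j$ has law $\mathrm{Bin}(D_j,2\eta)$ and is independent of the ideal periods and the coins. Therefore

$$\Pr[j\text{ is unstable}]\le\big((1+2\eta)^\Delta-(1-2\eta)^\Delta\big)x_{ij}\le(e^{2\varepsilon}-1+2\varepsilon)x_{ij}\le5\varepsilon x_{ij}.\tag{9}$$

If $\mathcal G$ holds and no type is unstable, resource $i$ receives the same proposals, at the same times and in the same periods, in both runs.

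Suppose $i$ accepts type $j$ in the ideal run but not in the actual run. Then $j$ proposes to $i$ in the ideal run, and either $\mathcal G$ fails, or $j$ is unstable, or another type is unstable. By (8), (9) and independence across types, this has probability at most
$$8\varepsilon x_{ij}+5\varepsilon x_{ij}+x_{ij}\sum_{h\ne j}5\varepsilon x_{ih}\le18\varepsilon x_{ij}.$$

Multiply by $r_{ij}$ and sum over $i$ and $j$. The actual run loses at most $18\varepsilon\cdot\mathrm{LP}$ relative to the ideal run, to which Theorem 1 applies. ∎

### Part (b): impossibility in general

We hide the scale of the horizon, an idea familiar from the secretary problem with an unknown number of candidates [10].

Take one resource with $K$ units. Fix an integer $H\ge1$ and $\varepsilon\in(0,1)$.

- Type 1 has reward 1, and $D_1$ is uniform on $\{(K+1)^h:1\le h\le H\}$.
- Type 2 has reward $1/\varepsilon$. Its demand is $K$ with probability $\varepsilon$, and 0 otherwise.

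Then $\mathrm{OFF}=(2-\varepsilon)K$.

By conditioning on its coins, we may assume that the algorithm is deterministic. Let $t_u$ be the position at which it uses its $u$-th unit when it sees only type-1 queries. Put $t_u=\infty$ if it never does.

Condition on $D_1=d$. If $D_2=0$, the reward is $\sum_u\mathbf 1\{t_u\le d\}$.

If $D_2=K$, let $F$ be the position of the first type-2 query. The algorithm earns at most $K$ from type 1, and it serves at most $\sum_u\mathbf 1\{F\le t_u\}$ queries of type 2. A union bound gives $\Pr[F\le t]\le\min(1,Kt/d)$. Thus
$$\mathrm{ALG}\le\varepsilon K+\sum_{u=1}^K\mathbb E\big[\mathbf 1\{t_u\le D_1\}+\min(1,Kt_u/D_1)\big].$$

For fixed $t_u=t$ and $D_1=d$, the bracket is at most $1+\mathbf 1\{d\ge t\}\min(1,Kt/d)$. Sum the second term over the support of $D_1$. The smallest $d\ge t$ contributes at most 1, and the larger values contribute at most $\sum_{s\ge1}K(K+1)^{-s}=1$. Hence
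$$\frac{\mathrm{ALG}}{\mathrm{OFF}}\le\frac{1+\varepsilon+2/H}{2-\varepsilon}.$$
Letting $\varepsilon\to0$ and $H\to\infty$ proves the claim. ∎

## 6. Proof of Theorem 3

In this section we keep the original inventories $k_i$.

**Relaxation.** Use variables $y_{jd\rho}\ge0$, and put $x_{j\rho}=\sum_d\Pr[D_j=d]\,y_{jd\rho}$. Let $\mathrm{LP}^*$ be the maximum of $\sum_{j,\rho}r_{j\rho}x_{j\rho}$ subject to
$$\sum_\rho y_{jd\rho}\le d,\qquad \sum_{\rho:\,i\in A_\rho}y_{jd\rho}\le k_i,\qquad \sum_{j'}\sum_{\rho:\,i\in A_\rho}x_{j'\rho}\le k_i$$
for all $i,j,d$.

A feasible solution sets $y_{jd\rho}$ to the expected number of type-$j$ queries given $\rho$ in hindsight, conditional on $D_j=d$. So $\mathrm{OFF}\le\mathrm{LP}^*$. Fix an optimal solution and put $\beta=1/(2L-1)$.

**Rounding one type.** A *list* is a sequence of products, with repetitions allowed, that uses each resource $i$ at most $k_i$ times. The $\ell$-th query of type $j$ requests the $\ell$-th product of its list, if there is one.

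Given weights $w_\rho\ge0$, build a list greedily. Repeatedly append a heaviest product that still fits, until none fits.

For $\tau\ge0$, let $g$ be the number of entries of weight above $\tau$. These are the first $g$ entries. Every product of weight above $\tau$ uses a resource that they exhaust, and the exhausted resources have total inventory at most $Lg$. Therefore, for each $d$,
$$\sum_{\rho:\,w_\rho>\tau}y_{jd\rho}\le\min(d,Lg)\le L\min(d,g).$$

Integrate over $\tau$ and average over $d$. The greedy list has expected requested weight at least $\sum_\rho w_\rho x_{j\rho}/L$.

Lemma 4 now gives, in polynomial time, a random list under which the expected number of requests for each $\rho$ is at least $x_{j\rho}/L$. Since $\beta\le1/L$, we can cancel requests at random to make this number exactly $\beta x_{j\rho}$.

Each type also orders the units of each resource uniformly at random. Its successive requests involving that resource name successive units. Thus the requests of one type use disjoint sets of units. All these random choices are independent across types.

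An *edge* $e$ consists of a type, a product, and one unit of each resource of that product. Let $r_e$ be its reward and $z_e$ the probability that it is requested. By symmetry among the units of a resource,

$$\sum_ez_er_e=\beta\,\mathrm{LP}^*,\qquad \sum_{e\ni u}z_e\le\beta\quad\text{for every unit }u.\tag{10}$$

**Acceptance rule.** Give unit $u$ the unique price $p_u\ge0$ satisfying

$$p_u=\sum_{e\ni u}z_e(r_e-p_u)^+.\tag{11}$$

For a unit of resource $i$, the right side equals $\frac\beta{k_i}\sum_j\sum_{\rho:\,i\in A_\rho}x_{j\rho}(r_{j\rho}-p_u)^+$. So the prices can be computed in polynomial time.

Write $p(e)=\sum_{u\in e}p_u$, and let $\mathcal E$ be the set of edges with $r_e\ge p(e)$. Accept a requested edge if it lies in $\mathcal E$ and all its units are unsold.

**Analysis.** Let $\theta_u$ be the probability that some requested edge of $\mathcal E$ contains $u$.

Say that $e\in\mathcal E$ has a *conflict at* $u\in e$ if $e$ is requested and so is another edge of $\mathcal E$ containing $u$. The other edge must belong to a different type. By independence, this conflict has probability at most $z_e\theta_u$.

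A requested edge of $\mathcal E$ with no conflict is accepted in every arrival order. Hence
$$\Pr[e\text{ is accepted}]\ge z_e\Big(1-\sum_{u\in e}\theta_u\Big)\qquad(e\in\mathcal E).$$

The first requested edge of $\mathcal E$ containing a unit $v$ is accepted unless it has a conflict at another unit. Hence
$$\Pr[v\text{ is sold}]\ge\theta_v-\sum_{e\in\mathcal E,\ e\ni v}\ \sum_{u\in e\setminus\{v\}}z_e\theta_u.$$

The total reward is the sum of the prices of the sold units, plus $r_e-p(e)$ for each accepted edge. Substituting the two bounds and collecting the coefficient of each $\theta_u$ gives
$$\mathrm{ALG}\ge\sum_{e\in\mathcal E}z_e(r_e-p(e))+\sum_u\theta_u\Big(p_u-\sum_{e\in\mathcal E,\ e\ni u}z_e(r_e-p_u)\Big).$$

Each coefficient is nonnegative by (11). Put $m_u=\sum_{e\ni u}z_e\min(r_e,p_u)$. Since $(r_e-p(e))^+\ge r_e-\sum_{u\in e}\min(r_e,p_u)$, we obtain

$$\mathrm{ALG}\ge\sum_ez_e(r_e-p(e))^+\ge\sum_ez_er_e-\sum_um_u.\tag{12}$$

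Let $W_u=\sum_{e\ni u}z_er_e$. By (11), $m_u=W_u-p_u$. By (10), $m_u\le\beta p_u$. Together these give
$$m_u\le\frac{\beta}{1+\beta}W_u=\frac{W_u}{2L}.$$

Finally, $\sum_uW_u\le L\sum_ez_er_e$. So (10) and (12) yield
$$\mathrm{ALG}\ge\frac12\sum_ez_er_e=\frac{\mathrm{LP}^*}{4L-2}\ge\frac{\mathrm{OFF}}{4L-2}.\qquad∎$$

## 7. What remains open

Theorem 2(b) and the algorithm of [1] determine the ratio for unrestricted Indep under random order: it is exactly 1/2.

We do not claim that $1-\sqrt2/3$ is optimal when arrival times are visible. Relative to the truncated LP, the optimal ratio in that setting lies between $1-\sqrt2/3$ and $1-1/e$. The upper bound comes from one unit and $m\to\infty$ types with equal rewards and Bernoulli$(1/m)$ demands. Extending Lemma 5 to more periods is a natural way to narrow this gap. The best constant in Theorem 3 is also open.
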